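# The Rényi–Ulam game up to an additive constant, and the capacity of $q$-ary feedback codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of $q$-ary questions needed to identify one of $M$ objects in the presence of $e$ lies, up to an additive error of 40, simultaneously for all $q$, $M$ and $e$. The answer is given by Berlekamp's volume and translation bounds. We also determine the capacity of $q$-ary error-correcting codes with noiseless feedback, which was open for every $q\ge3$. Finally, we confirm both suggestions of Cooper and Ellis on linearly bounded liars. Adaptive covering codes attain the sphere bound up to a constant factor, and so do adaptive packing codes up to Berlekamp's critical error fraction.

## 1. Introduction

Paul tries to identify one of $M$ candidates. In each round he partitions the candidates into $q$ classes, some possibly empty, and Carole names one class. Every candidate outside that class is charged a lie. A candidate is *alive* while it has been charged at most $e$ lies. Paul wins if at most one candidate is alive at the end.

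Let $N_q(M,e)$ be the least number of questions with which Paul can force a win. Let $A_q(n,e)$ be the largest $M$ for which $n$ questions suffice. Equivalently, $A_q(n,e)$ is the largest size of a $q$-ary $e$-error-correcting code of length $n$ with noiseless feedback.

In the *pathological* game Paul instead wants at least one candidate to be alive after $n$ questions. His winning strategies are adaptive covering codes.

Put
$$V(n,h)=\sum_{l=0}^{h}\binom nl(q-1)^l,\qquad n_h=\min\{n: M\,V(n,h)\le q^n\},$$
and define three constants:

| | $r$ | $f_*$ | $\rho_*=q(1-f_*)$ |
|---|---|---|---|
| $q=2$ | $3$ | $(3-\sqrt5)/4$ | $(1+\sqrt5)/2$ |
| $q\ge3$ | $2$ | $1/q$ | $q-1$ |

The volume bound says that $N_q(M,h)\ge n_h$. The translation bound says that, for $M\ge3$, each additional lie costs at least $r$ questions. Both go back to Berlekamp [2]; see [1] for $q\ge3$. Together they give the lower bound
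$$B_q(M,e)=\max_{0\le h\le e}\bigl(n_h+r(e-h)\bigr).$$

### Previous results

*Number of questions.* Pelc [10] solved the binary game with one lie. Spencer [13] solved it for fixed $e$ and sufficiently large $M$. Dumitriu and Spencer [5] found the asymptotics of $A_q(n,e)$ for all fixed $q$ and $e$. For arbitrary $e$, Rivest, Meyer, Kleitman, Winklmann and Spencer [12] gave a binary strategy within $O(e)$ questions of the volume bound. See [11] for a survey.

*Capacity.* For $e=\lfloor\tau n\rfloor$, Berlekamp [2] and Zigangirov [15] determined the exponential growth rate of $A_2(n,e)$. For $q\ge3$, the rubber method of Ahlswede, Deppe and Lebedev [1] determines the rate for $\tau\ge1/q$, but only at countably many points of $(0,1/q)$. The remaining range is recorded as open in [9] and, in November 2025, in [8].

*Covering.* For fixed $e$, the binary pathological game was solved asymptotically by Ellis, Ponomarenko and Yan [6]. For $e=\lfloor\tau n\rfloor$ with $\tau<1/2$, Delsarte and Piret [4] showed that $O(n)$ times the sphere bound $2^n/V(n,e)$ is enough candidates. Cooper and Ellis [3] reduced the factor to $O_\tau(\sqrt{\log\log n})$. They suggested that a constant factor might be possible, both here and in Zigangirov's theorem.

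### New results

**Theorem 1.** For all $q\ge2$, $M\ge3$ and $e\ge0$,
$$B_q(M,e)\le N_q(M,e)\le B_q(M,e)+40.$$

The omitted case is trivial: $N_q(2,e)=2e+1$. We have not optimized the constant.

**Theorem 2.** For all $q\ge2$, $n\ge1$ and $0\le e\le f_*n$,
$$q^{-41}\,\frac{q^n}{V(n,e)}\le A_q(n,e)\le\frac{q^n}{V(n,e)}.$$

Let $H_q(\tau)=\tau\log_q(q-1)-\tau\log_q\tau-(1-\tau)\log_q(1-\tau)$. For $\tau\le f_*$ we have $V(n,\lfloor\tau n\rfloor)=q^{nH_q(\tau)+o(n)}$. Theorem 2 therefore gives the first line of the following formula, and the other two lines are from [1].

**Corollary.** For every $q\ge3$,
$$\lim_{n\to\infty}\frac{\log_qA_q(n,\lfloor\tau n\rfloor)}n=
\begin{cases}1-H_q(\tau),&0\le\tau\le1/q,\\ (1-2\tau)\log_q(q-1),&1/q\le\tau\le1/2,\\ 0,&\tau\ge1/2.\end{cases}$$

For $q=2$, Theorem 2 sharpens Zigangirov's theorem from the correct exponent to the correct order of magnitude. The fraction $f_*$ is best possible for every $q$. For $f_*<\tau<1-1/q$, the translation bound is exponentially stronger than the volume bound [1, 2].

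**Theorem 3.** Let $q\ge2$, $n\ge1$, $e\ge0$, and suppose that $\Delta=1-1/q-e/n>0$. Paul wins the pathological game whenever
$$M\ge\frac{8\ln(4/\Delta)}{\Delta^2}\cdot\frac{q^n}{V(n,e)}.$$
It suffices to sort the candidates by their number of lies in each round and deal them cyclically into the $q$ classes.

The condition $M\ge q^n/V(n,e)$ is necessary, so Theorem 3 is sharp up to a factor depending only on $\Delta$. For $q=2$ the strategy is the alternating strategy behind the "liar machine" of [3].

### Method

Berlekamp constructed exact integer tables of winning positions. They yield a discrete set of growth rates, as does the rubber method. We keep his idea of following one leading candidate, but replace the exact recurrences by linear inequalities, so that solutions can be added.

We then construct two solutions. The first is real-valued, has any prescribed admissible growth rate, and is damped near the leader. The second is small and integer-valued, and has slack wherever the first one needs rounding. Adding the second to the integer part of the first gives a winning strategy.

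The proofs of Theorems 1 and 2 are self-contained. Theorem 3 has a separate short proof using Hoeffding's inequality.

## 2. Positions and the lower bound

The *credit* of a candidate is $e$ minus the number of lies charged to it. We describe a position by the numbers
$$X(j)=\#\{\text{candidates with credit at least }j\},\qquad j\ge0.$$
Paul has won if $X(0)\le1$. Write $x_+=\max(x,0)$.

**Lemma 4.** Let $F,F_1,\dots,F_q$ be nonnegative integer-valued functions such that, for all $j\ge0$ and all $y$,
$$F_y(j)\ge F(j+1),\qquad \sum_{y=1}^qF_y(j)\ge F(j)+(q-1)F(j+1).$$
If $X\le F$, then Paul has a question for which each answer $y$ leads to a position $X_y\le F_y$.

*Proof.* If class $y$ receives $s_y(j)$ of the candidates with credit exactly $j$, then $X_y(j)=X(j+1)+s_y(j)$. The integers $F_y(j)-X(j+1)$ are nonnegative. Their sum over $y$ is at least
$$F(j)+(q-1)F(j+1)-qX(j+1)\ge X(j)-X(j+1).$$
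So, separately for each $j$, the candidates of credit $j$ can be distributed with $s_y(j)\le F_y(j)-X(j+1)$. ∎

For completeness we include the known proof that $N_q(M,e)\ge B_q(M,e)$.

*Volume.* Under any strategy with $n$ questions, a candidate of credit $a$ survives exactly $V(n,a)$ of the $q^n$ answer sequences. Hence a position that can be won in $n$ questions satisfies
$$\sum_{\text{live candidates}}V(n,\text{credit})\le q^n.\tag{1}$$
This gives $N_q(M,h)\ge n_h$ and the upper bound in Theorem 2. It remains to show that $N_q(M,e)\ge N_q(M,e-1)+r$ for $M\ge3$ and $e\ge1$.

*Translation for $q\ge3$.* A winning strategy uses at least two questions, by (1). Stop it two questions early. If two candidates still had positive credit, Carole could agree with one and then with the other, and both would survive. So the shortened strategy wins the game with $e-1$ lies.

*Translation for $q=2$.* Let $X^-$ be obtained from $X$ by lowering every credit by one. We claim that if $X(0)\ge3$ and $X$ can be won in $n$ questions, then $X^-$ can be won in $(n-3)_+$ questions. We use induction on $n$.

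- If $X(1)\le1$, then $X^-$ is already won.
- If $X(1)=2$, let $a,b$ be the two positive credits. There is a third live candidate, so (1) gives $V(n,a)+V(n,b)<2^n$, and hence $n\ge a+b+2$. Separating the two candidates $a+b-1$ times wins $X^-$.
- If $X(1)\ge3$, then $n\ge4$ by (1). Both successors of $X$ under the first winning question have at least three live candidates. Ask the same question in $X^-$ and apply the induction hypothesis.

The initial position falls under the last case, which proves the lower bound.

## 3. Geometric positions are winning

Fix $0<f\le f_*$ and put
$$\rho=q(1-f),\qquad\lambda=\frac{(q-1)(1-f)}f.$$
The ratio $\lambda/\rho^r=(q-1)/\bigl(q^rf(1-f)^{r-1}\bigr)$ is decreasing on $(0,f_*]$ and equals $1$ at $f_*$. Therefore
$$1.6<\rho_*\le\rho<q,\qquad\lambda\ge\rho^r\ge4,\qquad\lambda=\rho^r\ \text{ if }f=f_*.\tag{2}$$

**Proposition 5.** Let $k\ge0$ be an integer. If $X(j)\le\rho^{k-33}\lambda^{-j}$ for all $j\ge0$, then Paul can win from $X$ in $k$ questions.

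### 3.1 States and tables

A *state* is a pair of integers $(k,a)$ with $k\ge0$ and $a\ge\lfloor k/r\rfloor$. One may think of $k$ as the number of remaining questions, and of $a$ as the credit of a possibly fictitious leader. For $k\ge1$ the state has $q$ successors $(k-1,a_y)$:

- If $ra\ge k$, the state is *free*. We set $a_1=a$ and $a_2=\dots=a_q=a-1$.
- If $ra<k$, the state is *pinned*. We set $a_y=a$ for all $y$.

In both cases all successors are states.

A *table* $F$ assigns a nonnegative number $F_{k,a}(j)$ to each state and each integer $j\ge0$. For $k\ge1$ define its *surplus* at $(k,a,j)$ by
$$DF=\sum_{y=1}^qF_{k-1,a_y}(j)-F_{k,a}(j)-(q-1)F_{k,a}(j+1).$$
Call $F$ *monotone* at $(k,a,j)$ if $F_{k-1,a_y}(j)\ge F_{k,a}(j+1)$ for all $y$. Lemma 4 and induction on $k$ give the following criterion.

> **Criterion.** Suppose that $F$ is integer-valued, that $F$ is monotone and $DF\ge0$ everywhere, and that $F_{0,a}(0)\le1$ for all $a$. Then every position $X\le F_{k,a}$ can be won in $k$ questions.

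We use the coordinates
$$i=ra-k+r-1\ge0,\qquad m=k-rj.$$
They satisfy
$$i+m=r(a-j)+r-1.\tag{3}$$
Replacing $j$ by $j+1$ changes $(i,m)$ to $(i,m-r)$. Passing to the $y$-th successor with $j$ fixed changes $(i,m)$ to $(i_y,m-1)$, as follows.

- In a pinned state, $i\le r-2$ and $i_y=i+1$ for all $y$.
- In a free state, $i\ge r-1$, $i_1=i+1$, and $i_y=i+1-r$ for $y\ge2$.

### 3.2 An integer table with slack

**Lemma 6.** There is an integer-valued table $U$ that is monotone everywhere and satisfies:

1. $U_{0,a}(0)=1$ for all $a$;
2. $DU\ge0$ everywhere;
3. $DU\ge q-1$ whenever $m\ge i+4$.

*Proof.* Let $\chi_{k,a}(j)=\mathbf 1[j\le a]$. This table is monotone. Its surplus is $q-1$ if the state is pinned and $j=a$, and is zero otherwise.

We take $U=\chi+R$, where $R=R(i,m)\ge0$ is defined below. It vanishes for $m\le0$. This gives property 1, and also $DR\ge0$ for $m\le0$.

**The case $q\ge3$.** Put
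$$R(i,m)=(q-1)\,m\,\mathbf 1[m>i].$$
If $R(i,m-2)>0$, then $m-1>i+1\ge i_y$, so $R$ is monotone. By (3), $m-i$ is odd. This leaves four cases.

- If $m<i$, both subtracted terms vanish, so $DR\ge0$.
- If $(i,m)=(0,1)$, then $DR\ge-(q-1)$. The state is pinned and $j=a$, so $DU\ge0$.
- If $m=i+1$ and $i\ge1$, the state is free, and $DR\ge(q-1)^2(m-1)-(q-1)m\ge0$.
- If $m\ge i+3$, then
$$DR=(q-1)\bigl[q(m-1)-m-(q-1)(m-2)\bigr]=(q-1)(q-2)\ge q-1.$$

**The case $q=2$.** Put
$$\psi(m)=\max(m,2m-3),\qquad w(i)=(i-2)_+,\qquad R(i,m)=\bigl(\psi(m)-w(i)\bigr)_+.$$
This table is monotone, because $\psi(m-1)-\psi(m-3)\ge2$ and $w(i_y)\le w(i)+1$. Let $\sigma(m)=2\psi(m-1)-\psi(m)-\psi(m-3)$. Then
$$\sigma(3)=1,\quad\sigma(4)=0,\quad\sigma(5)=1,\quad\sigma(m)=2\ \ (m\ge6).$$
By (3), $i+m\equiv2\pmod3$. We may assume $m\ge1$.

- If $i\le1$ and $m\le2$, then $(i,m)$ is $(0,2)$ or $(1,1)$. Here $DR\ge-1$ and $D\chi=1$.
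- If $i\le1$ and $m\ge3$, then $DR=\sigma(m)$. This is positive except at $(i,m)=(1,4)$, where it is zero and $m<i+4$.
- If $i=2$, then $3\mid m$ and $DR=\sigma(m)-1$. This is $0$ for $m=3$ and $1$ for $m\ge6$.
- If $i\ge3$ and $R(i,m-3)>0$, then $m\ge5$, and
$$DR\ge\sigma(m)+2w(i)-w(i+1)-w(i-2)\ge\sigma(m)\ge1.$$
This case includes all pairs with $i\ge3$ and $m\ge i+4$.
- If $i\ge3$ and $R(i,m-3)=0$, then $DR\ge R(i-2,m-1)-R(i,m)$. This is nonnegative because
$$\psi(m)-\psi(m-1)\le w(i)-w(i-2).$$
Indeed, for $i\ge4$ the right side is $2$. For $i=3$, the congruence and $R(3,m-3)=0$ force $m=2$, and both sides are $1$. ∎

### 3.3 A real table with the required growth

Set
$$\theta=1.03,\qquad v=\theta\sqrt\rho,\qquad u_i=\frac{v^{i-2}}{500}-\frac12.$$
For $m\ge0$ define
$$g(i,m)=\bigl(1+\theta^{-m}u_i\bigr)^{-2},\qquad G_{k,a}(j)=\rho^{k-33}\lambda^{-j}\,g(i,m).$$
For $m<0$ put $G_{k,a}(j)=0$. By (2), for every $j\ge0$,
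$$\rho^k\lambda^{-j}\le\rho^m.\tag{4}$$

**Lemma 7.**

(a) If $m\le i+3$, then $G_{k,a}(j)<1$.

(b) If $m\ge i+4$, then $G$ is monotone at $(k,a,j)$.

(c) If $m\ge i+4$, then $DG\ge0$ at $(k,a,j)$.

*Proof of (a).* We may assume $m\ge0$. Then
$$1+\theta^{-m}u_i\ge\frac{\theta^{-m}v^{m-5}}{500}=\frac{\rho^{m/2}}{500\,v^5}.$$
With (4), this gives $G_{k,a}(j)\le500^2\,\theta^{10}\rho^{-28}<336000/1.6^{28}<1$.

*Proof of (b).* Since $\lambda/\rho\ge\rho$ and $u_{i_y}\le u_{i+1}$, it is enough to prove
$$1+\theta^{1-m}u_{i+1}\le\sqrt\rho\,\bigl(1+\theta^{r-m}u_i\bigr).$$
The terms containing powers of $v$ compare correctly, because $\theta v=\theta^2\sqrt\rho\le\theta^r\sqrt\rho$. For the remaining terms put $b=\theta^{r-m}/2$, so that $b\le1/2$. Then
$$1-\theta^{1-r}b=(1-b)+(1-\theta^{1-r})b\le1.06\,(1-b)\le\sqrt\rho\,(1-b).$$

*Proof of (c).* We have $\rho/q=1-f$ and $(q-1)\rho/(q\lambda)=f$. So the claim is equivalent to
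$$\frac1q\sum_yg(i_y,m-1)\ge(1-f)\,g(i,m)+f\,g(i,m-r).\tag{5}$$

**Step 1.** We check that
$$\theta\Bigl(\frac vq+\frac{q-1}q\,v^{1-r}\Bigr)\le1.\tag{6}$$
For $q=2$ we have $1.3\le v\le1.46$. By convexity $v+v^{-2}\le1.93$ on this interval, and $1.03\cdot1.93<2$.

For $q\ge3$ the left side of (6) equals $\theta^2\sqrt\rho/q+(q-1)/(q\sqrt\rho)$. This is increasing in $\rho\in[q-1,q]$, so it is at most $(2.0609-1/q)/\sqrt q$. The numerator is below $1.728<\sqrt3$ for $q=3$, below $2$ for $q=4$, and below $\sqrt5$ for all $q$. This proves (6).

**Step 2.** Write $u=u_i$ and $\bar u=\frac1q\sum_yu_{i_y}$, and let $\kappa=1.025$. We claim that
$$\theta\bar u\le u\ \text{ if }u\ge0,\qquad\theta\bar u\le\kappa u\ \text{ if }u<0.\tag{7}$$
In a free state, (6) gives
$$\theta\bar u\le\frac{v^{i-2}}{500}-\frac\theta2\le\min(u,\theta u),$$
which implies (7). In a pinned state we have $i\le1$, so $u<0$ and $\bar u\le u_2=-0.498$. Hence $\theta\bar u\le-0.51294<-\kappa/2<\kappa u$.

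**Step 3.** Put $z=\theta^{-m}$. By Jensen's inequality, the left side of (5) is at least $(1+z\theta\bar u)^{-2}$.

If $u\ge0$, this is at least $g(i,m)$ by (7). Also $g(i,m)\ge g(i,m-r)$, so (5) holds.

If $u<0$, put $x=-zu$ and $\varphi(s)=(1-sx)^{-2}$. Since $m\ge r$, we have $0<\theta^rx\le1/2$. By (7), it suffices to show that
$$\varphi(\kappa)-\varphi(1)\ge f\bigl(\varphi(\theta^r)-\varphi(1)\bigr).$$
By convexity, the left side is at least $(\kappa-1)\varphi'(1)$ and the right side is at most $f(\theta^r-1)\varphi'(\theta^r)$. Moreover,
$$\frac{\varphi'(\theta^r)}{\varphi'(1)}=\Bigl(1+\frac{(\theta^r-1)x}{1-\theta^rx}\Bigr)^3\le\theta^{3r}.$$
Finally, $f(\theta^r-1)\theta^{3r}<0.0243<\kappa-1$, both for $r=2$, $f\le1/3$ and for $r=3$, $f\le1/5$. ∎

### 3.4 Proof of Proposition 5

Let $F=U+\lfloor G\rfloor$. We verify the criterion.

If $m\le i+3$, then $\lfloor G_{k,a}(j)\rfloor=\lfloor G_{k,a}(j+1)\rfloor=0$ by Lemma 7(a). So $\lfloor G\rfloor$ is monotone there and has nonnegative surplus.

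If $m\ge i+4$, then $\lfloor G\rfloor$ is monotone by Lemma 7(b). By Lemma 7(c), $D\lfloor G\rfloor>DG-q\ge-q$. Being an integer, $D\lfloor G\rfloor$ is at least $-(q-1)$, and $DU\ge q-1$ compensates.

Thus $F$ is monotone with $DF\ge0$ everywhere. Also $F_{0,a}(0)=1$, by Lemmas 6 and 7(a).

Now let $X$ be as in the proposition and take $a=\lfloor k/r\rfloor$. Then $i\le2$, so $u_i<0$ and $g(i,m)\ge1$ for all $m\ge0$. Hence $X(j)\le\lfloor G_{k,a}(j)\rfloor$ when $m\ge0$. When $m<0$, (4) gives $X(j)<1$, so $X(j)=0$. Therefore $X\le F_{k,a}$, and the criterion applies. ∎

## 4. Proofs of Theorems 1 and 2

Applying Proposition 5 directly to the initial position would lose a square-root factor. We avoid this loss by first asking for the digits of the unknown candidate.

Keep $f,\rho,\lambda$ as in Section 3. Write
$$b_t(l)=\binom tlf^l(1-f)^{t-l}=\binom tl(q-1)^l\lambda^{-l}(\rho/q)^t,\qquad\mu_t=\max_lb_t(l).\tag{8}$$

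**Lemma 8.** If $1\le n\le9t$ and $h=\lfloor fn\rfloor$, then $\mu_t\le10\,b_n(h)$.

*Proof.* Let $s^2=tf(1-f)$. Fourier inversion gives
$$\mu_t\le\frac1{2\pi}\int_{-\pi}^{\pi}\bigl(1-4f(1-f)\sin^2(x/2)\bigr)^{t/2}dx\le\frac1{2\pi}\int_{\mathbb R}\exp(-2s^2x^2/\pi^2)\,dx=\frac{\sqrt{\pi/8}}s.$$
A probability density bounded by $\mu$ has variance at least $1/(12\mu^2)$. Apply this to the sum of a $\mathrm{Bin}(n,f)$ variable and an independent uniform variable on $[0,1]$. It gives
$$\mu_n^{-2}\le1+12nf(1-f)\le1+108s^2.$$
Since also $\mu_t\le1$, we obtain $(\mu_t/\mu_n)^2\le1+108\pi/8<(20/3)^2$.

The mode $\lfloor(n+1)f\rfloor$ of $\mathrm{Bin}(n,f)$ is $h$ or $h+1$, and
$$\frac{b_n(h+1)}{b_n(h)}=\frac{(n-h)f}{(h+1)(1-f)}\le\frac1{1-f}\le\frac32.$$
So $\mu_n\le\frac32b_n(h)$, and the lemma follows. ∎

**Proposition 9.** Let $M\ge2$, $0<f\le f_*$ and $h=\lfloor fn\rfloor$. Suppose that
$$q^{n-1}<M\,V(n,h)\le q^n.$$
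Then $N_q(M,h)\le n+40$. If $f=f_*$, then $N_q(M,h+d)\le n+rd+40$ for every integer $d\ge0$.

*Proof.* Let $e=h+d$, where $d=0$ unless $f=f_*$. In either case $\lambda^d=\rho^{rd}$. Let $t=\lceil\log_qM\rceil$, so that $1\le t\le n$.

We first show that $n\le9t$. With $\lambda_*=\rho_*^r$ we have
$$V(n,h)\le\lambda_*^h\Bigl(1+\frac{q-1}{\lambda_*}\Bigr)^n=q^n\rho_*^{\,rh-n}.$$
Also $n-rh\ge(1-rf_*)n\ge n/3$ and $\rho_*\ge q^{3/5}$. Therefore
$$q^{t+1}\ge qM>\frac{q^n}{V(n,h)}\ge q^{n/5}.$$
This gives $n\le5t+4\le9t$.

Label the candidates by distinct words of length $t$ over $\{1,\dots,q\}$, and ask for each of the $t$ letters once. Whatever the answers, the resulting position has $X(j)\le V(t,e-j)$ for $j\le e$, and $X(j)=0$ for $j>e$. By (8), $\lambda\ge4$ and Lemma 8,
$$X(j)\le(q/\rho)^t\sum_{l\le e-j}\lambda^lb_t(l)\le\frac{40}3\,(q/\rho)^t\lambda^{e-j}\,b_n(h).$$
The hypothesis and (8) give $b_n(h)\le\rho^n\lambda^{-h}/M$. Moreover $q^t<qM$ and $40q/3\le\rho_*^7$. Hence
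$$X(j)\le\frac{40q}3\,\rho^{n-t}\lambda^{d-j}\le\rho^{\,n-t+rd+7}\lambda^{-j}.$$
By Proposition 5, Paul wins with $n-t+rd+40$ further questions. ∎

**Proof of Theorem 1.** The lower bound was proved in Section 2. For $e=0$ we have $N_q(M,0)=n_0$, so let $e\ge1$. For every $h$, the minimality of $n_h$ gives
$$q^{n_h-1}<M\,V(n_h-1,h)\le M\,V(n_h,h)\le q^{n_h}.$$

If $e\le f_*n_e$, apply Proposition 9 with $n=n_e$ and $f=e/n_e$. It gives $N_q(M,e)\le n_e+40\le B_q(M,e)+40$.

Otherwise let $h$ be the largest integer in $[0,e]$ with $h\le f_*n_h$. Then $h<e$ and $h+1>f_*n_{h+1}\ge f_*n_h$, so $h=\lfloor f_*n_h\rfloor$. Proposition 9 with $n=n_h$ and $f=f_*$ gives
$$N_q(M,e)\le n_h+r(e-h)+40\le B_q(M,e)+40.\qquad∎$$

**Proof of Theorem 2.** The upper bound follows from (1). Let $S=q^n/V(n,e)$ and $M=\lfloor S\rfloor$, so that $M>S/q$. The lower bound is trivial if $e=0$ or $M=1$.

Otherwise, Proposition 9 with $f=e/n$ gives a winning strategy for $M$ candidates with $n+40$ questions. Each candidate determines a sequence of truthful answers to the first 40 questions. At least $M/q^{40}$ candidates determine the same sequence. After those answers they all still have credit $e$, and the remaining $n$ questions win. Thus $A_q(n,e)\ge M/q^{40}\ge S/q^{41}$. ∎

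## 5. Proof of Theorem 3

We use Hoeffding's inequality [7]. Let $Z$ be the sum of $k$ samples, drawn with or without replacement, from a population of zeros and ones with mean $p$. Then, for $\delta>0$, each of $\Pr(Z\ge k(p+\delta))$ and $\Pr(Z\le k(p-\delta))$ is at most $\exp(-2k\delta^2)$.

Let Paul deal cyclically, and fix any play by Carole. When $k$ questions remain, let $c_x$ be the credit of candidate $x$ and put
$$T_k(l)=\sum_x(c_x+1-l)_+,\qquad l\ge0.$$
These sums are a dual form of the partial sums used by Spencer and Winkler [14] and in [3]. Paul wins if $T_0(0)>0$.

The number of candidates with credit at least $l$ is $X(l)=T_k(l)-T_k(l+1)$. They are consecutive in the sorted order, so every class contains at least $\lfloor X(l)/q\rfloor$ of them. Hence
$$T_{k-1}(l)\ge T_k(l+1)+\lfloor X(l)/q\rfloor\ge(PT_k)(l)-1,$$
where $p=1-1/q$ and $(P\phi)(l)=(1-p)\phi(l)+p\,\phi(l+1)$.

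Let $L_k=P^{n-k}T_n$ and $E_k=(L_k-T_k)_+$. The last inequality gives $E_{k-1}\le PE_k+1$. Since $T_{k-1}\ge0$, we also have $E_{k-1}\le L_{k-1}$. Therefore
$$E_{k-1}\le PE_k+\min(1,L_{k-1}),\qquad E_n=0.\tag{9}$$

Let $Z_k$ be the sum of the first $k$ of $n$ independent Bernoulli($p$) variables. Since $T_n(l)=M(e+1-l)_+$, we have
$$L_k(Z_k)=M\,\mathbb E\bigl[(e+1-Z_n)_+\mid Z_k\bigr].$$
In particular,
$$W:=L_0(0)=M\,\mathbb E(e+1-Z_n)_+\ge M\,V(n,e)/q^n.$$
Iterating (9) gives
$$W-T_0(0)\le\sum_{k=0}^{n-1}\mathbb E\min\bigl(1,L_k(Z_k)\bigr).\tag{10}$$

Put $s=p-\Delta/2=e/n+\Delta/2$. Conditional on $Z_n=z\le e$, the variable $Z_k$ is a sum of $k$ samples drawn without replacement from a population with mean $z/n\le s-\Delta/2$. Two applications of Hoeffding's inequality give
$$\mathbb E\min\bigl(1,L_k(Z_k)\bigr)\le\Pr(Z_k\le sk)+M\,\mathbb E\bigl[(e+1-Z_n)_+\mathbf 1[Z_k>sk]\bigr]\le(1+W)\exp(-\Delta^2k/2).$$
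Each term of (10) is also at most $1$. Comparing the sum with an integral, we obtain
$$T_0(0)\ge W-1-\frac2{\Delta^2}\bigl(1+\ln(1+W)\bigr).\tag{11}$$

By hypothesis, $W\ge W_0:=8\Delta^{-2}\ell$, where $\ell=\ln(4/\Delta)>1$. The right side of (11) is increasing in $W$ for $W\ge W_0$. Using $1+W_0\le9\Delta^{-2}\ell$ and $1+\ln\ell\le\ell$, we get
$$1+\ln(1+W_0)\le\ln(9\Delta^{-2})+\ell\le3\ell.$$
So $T_0(0)\ge2\Delta^{-2}\ell-1>0$, and some candidate survives. ∎
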